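\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\def\Z{\mathbf{Z}}
\def\R{\mathbf{R}}

\begin{document}

\title{A short proof of Green's bound for corner-free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a set \emph{corner-free} if it never contains all of $(x,y)$, $(x+d,y)$
and $(x,y+d)$ with $d \neq 0$. We give a short proof of Green's theorem that,
for infinitely many $N$, the grid $[N]^2$ has a corner-free subset of density
at least $2^{-(c+o(1))\sqrt{\log_2 N}}$, where
$c = 2\sqrt{2\log_2 \frac{4}{3}} \approx 1.822$. Corners are excluded by an
argument valid for any injection into $\Z^k$, with no analysis of carries.
We then use this freedom to lower $c$ to
$2\sqrt{\log_2 \frac{4}{3}} \approx 1.288$.
\end{abstract}
\maketitle

Let $X$ be a subset of an abelian group and let $\pi : X \to \Z^k$ be any
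injection. Say that a pair $(x,y) \in X^2$ is \emph{additive} if $x + y \in X$
and $\pi(x+y) = \pi(x) + \pi(y)$. Let $A_r$ consist of the additive pairs with
$\Vert \pi(x) - \pi(y) \Vert_2^2 = r$.

Every $A_r$ is corner-free. Indeed, if it contains $(x,y)$, $(x+d,y)$ and
$(x,y+d)$, then by definition
\begin{equation}\label{key}
\pi(x+d) + \pi(y) = \pi(x+y+d) = \pi(x) + \pi(y+d).
\end{equation}
Hence $\pi(x) - \pi(y)$ is the midpoint of $\pi(x+d) - \pi(y)$ and
$\pi(x) - \pi(y+d)$. These three points lie on one sphere, so they coincide.
Thus $\pi(x+d) = \pi(x)$, and $d = 0$.

Now take $q = 2m+1$ and $N = q^k$, and let $X$ be the $N$ integers with
$|x| < N/2$. Each is uniquely of the form $x = \sum_{i=0}^{k-1} x_i q^i$ with
integer digits $|x_i| \leq m$ (subtract $m$ from the usual digits of
$x + \frac{N-1}{2}$). Put $\pi(x) = (x_0, \dots, x_{k-1})$. If
$|x_i + y_i| \leq m$ for every $i$, then these sums are the digits of $x+y$, so
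$(x,y)$ is additive. In each position this allows
\[ \sum_{|s| \leq m} (q - |s|) = q^2 - m(m+1) > \tfrac{3}{4} q^2 \]
choices of $(x_i, y_i)$. Since $\Vert \pi(x) - \pi(y) \Vert_2^2$ is a
nonnegative integer less than $kq^2$, some $r$ satisfies
\[ \# A_r \geq (\tfrac{3}{4})^k N^2 / kq^2 . \]

Finally, write $\lambda = \log_2 \frac{4}{3}$, choose
$m = \lceil 2^{\lambda k/2} \rceil$ and let $k \to \infty$. Then
$\log_2 N = \frac{1}{2}\lambda k^2 + O(k)$, and so
\[ \log_2 (N^2 / \# A_r) \leq 2\lambda k + O(\log k)
   = \big(2\sqrt{2\lambda} + o(1)\big) \sqrt{\log_2 N}. \]
Translating $A_r$ into $[N]^2 = \{1,\dots,N\}^2$ completes the proof of Green's
theorem. \qed
\vspace*{7pt}

\emph{Remark 1 (earlier work).} The theorem is from \cite{green}, which
improved on Linial and Shraibman \cite{ls}, and the use of spheres goes back to
Behrend \cite{behrend}. After recentring the digits, the set just constructed
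is essentially Green's. The simplification is in the argument. Green defines
his set by inequalities on digit sums, and the longest step of his proof is an
induction along the digits showing that the two outer expressions in
\eqref{key} agree. Hunter's proof on the torus \cite{torus}, which improves the
lower-order term, has a wrap-around lemma in its place, together with a random
homomorphism and volume estimates. Here that step disappears, because both
expressions equal $\pi(x+y+d)$. Digits are needed only for counting.

The ingredients of the count are known. Balanced digits are classical, as is
the fact that about a quarter of their sums carry; see \cite{dss}. Restricting
to the likeliest pattern of carries is the idea behind the protocol of
\cite{ls}; see also \cite{hpsss}, where a protocol attains Green's constant.
Closest to our argument is a sketch of Hunter \cite[Section 3]{removal}, who
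counts additive triples in a centred cube of $\Z^k$ to recover Green's constant
for graphs in which each edge lies in exactly one triangle. He then improves
the constant for such graphs by replacing the cube with a ball, noting that
this does not give a new bound for corners in $[N]^2$.
\vspace*{7pt}

\emph{Remark 2 (a smaller constant).} Nothing in this remark is needed for the
proof above. Since $\pi$ is only required to be injective, Hunter's ball can in
fact be used for corners. We show that \emph{for all large $N$ there is a
corner-free subset of $[N]^2$ of density at least
$2^{-(2\sqrt{\lambda} + o(1))\sqrt{\log_2 N}}$.} As far as we know, this bound
is new. The ball and the estimate \eqref{triples} are, up to factors
$k^{O(1)}$, from \cite{removal}. We add a standard device, familiar for example
from \cite{cw}: hash at random and discard the collisions.

By Bertrand's postulate we may assume that $N$ is prime. Let
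$k = \lceil 2\sqrt{\lambda^{-1} \log_2 N} \rceil$, and let $K \subset \R^k$ be
the closed ball about $0$ of volume $V = N/12$. Its radius $R$ satisfies
$(2R/\sqrt{k})^k \leq V \leq (2R)^k$, by comparison with cubes, so
$R = 2^{(\lambda/4 + o(1))k}$. Put
\[ B = \{ u \in \Z^k : \Vert u \Vert_2 \leq R + \sqrt{k} \}, \qquad
   T = \{ (u,v) \in B^2 : u + v \in B \}. \]
Considering unit cubes centred at the points of $B$ gives
$\# B \leq (1 + 2\sqrt{k}/R)^k V \leq N/6$ for large $N$. We also have
\begin{equation}\label{triples}
\# T \geq \tfrac{1}{4k} (\tfrac{3}{4})^{k/2} V^2 .
\end{equation}
To see this, let $\zeta = te$, where $e$ is a unit vector and
$0 \leq t \leq R$. The convex set $K \cap (\zeta - K)$ contains the
$(k-1)$-dimensional ball orthogonal to $e$ with centre $\zeta/2$ and radius
$\sqrt{3}R/2$. It also contains the point $(\zeta + Re)/2$, and hence the cone
that these span. An equatorial section of $K$ has $(k-1)$-volume at least
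$V/2R$, so this cone has volume at least
\[ \frac{1}{k} \cdot \frac{R}{2} \cdot \Big(\frac{\sqrt{3}}{2}\Big)^{k-1}
   \frac{V}{2R} \geq \tfrac{1}{4k} (\tfrac{3}{4})^{k/2} V. \]
Integrating over $\zeta \in K$, we find that
$\{ (\xi,\eta) \in K^2 : \xi + \eta \in K \}$ has volume at least the right
side of \eqref{triples}. Rounding $\xi$ and $\eta$ to nearest lattice points
moves each by at most $\sqrt{k}/2$. This set is therefore covered by the unit
cubes centred at the points of $T$, which proves \eqref{triples}.

Choose a homomorphism $\phi : \Z^k \to \Z/N\Z$ uniformly at random. Let $D$ be
the set of $u \in B$ whose image under $\phi$ is shared by no other point of
$B$. As $2(R + \sqrt{k}) < N$, two distinct points of $B$ are distinct modulo
$N$, and so have the same image with probability $1/N$. Each point of $B$ thus
lies outside $D$ with probability at most $1/6$. Consequently there is a $\phi$
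for which $u, v, u+v \in D$ for at least half of the pairs $(u,v) \in T$.

Fix such a $\phi$, and apply the opening two paragraphs with $X = \phi(D)$ and
with $\pi$ the inverse of $\phi|_D$. The pairs just found give at least
$\frac{1}{2} \# T$ distinct additive pairs $(\phi(u), \phi(v))$, and
$\Vert u - v \Vert_2^2$ takes $O(R^2)$ values. Hence some corner-free set
$A_r \subset (\Z/N\Z)^2$ has
\[ \# A_r / N^2 \gg k^{-1} (\tfrac{3}{4})^{k/2} R^{-2}
   = 2^{-(\lambda + o(1))k} = 2^{-(2\sqrt{\lambda} + o(1))\sqrt{\log_2 N}}. \]
Its representatives in $[N]^2$ are corner-free too, since a corner in $[N]^2$
has $0 < |d| < N$ and so remains a corner modulo $N$. \qed

\end{document}
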